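\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}
\def\1{{\bf 1}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\allowdisplaybreaks

\title{First moments and sharp growth indices for fractional stochastic heat equations with space-time L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the absolute moments of the mild solution to
$$\frac{\partial X}{\partial t}(t,x)=-(-\Delta)^{\alpha/2}X(t,x)+\sigma(X(t,x))\dot\Lambda(t,x),\qquad x\in\R^d,$$
where $\alpha\in(0,2)$, $\dot\Lambda$ is a centered L\'evy white noise, and $\sigma$ is Lipschitz continuous with $\inf_{w\ne0}|\sigma(w)/w|>0$. If the jumps can reverse the sign of the solution, as they do for every symmetric L\'evy measure, then the \emph{first} absolute moment grows exponentially, in every dimension and at every noise intensity. So do some moments of order less than one. Under the same condition we prove, for all $p\in[1,1+\alpha/d)$ allowed by the moments of the noise, that the Lyapunov exponents are positive and finite, and that the two growth indices of exponential type are positive, finite and equal. The sign condition is needed only for $p=1$, and the range of $p$ is optimal. This improves the main theorem of Shiozawa and Wang \cite{SW}.
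\end{abstract}

\noindent{\bf AMS 2020 Mathematics subject classification}: 60H15, 60G44, 60J76

\smallskip\noindent{\bf Keywords and phrases}: fractional stochastic heat equation; L\'evy white noise; Lyapunov exponent; growth index; Mecke formula

\section{Introduction}
For stochastic heat equations with Gaussian white noise, intermittency is usually detected through moments of order $p\ge2$; see \cite{FK09,CK12}. When the principal part is a fractional Laplacian, Chen and Dalang \cite{CD15} showed that the high peaks move away from the origin exponentially fast. In these models the first moment does not grow, as long as the solution is nonnegative.

With L\'evy white noise only moments of low order exist. For the Laplacian and a centered noise, Chong and Kevei \cite{CK19} proved weak intermittency of every order $p\in(1,3)$ when $d=1$, and of orders close to $1+2/d$ when $d\ge2$. Berger, Chong and Lacoin \cite{BCL23} reached all $p>1$ in all dimensions for the linear equation with positive jumps. Shiozawa and Wang \cite{SW} treated the nonlinear equation with the fractional Laplacian.

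A solution driven by jumps of both signs is not nonnegative, and its first absolute moment may differ from its mean. We show that the difference is exponentially large. This determines the exact range of $p$ in the main theorem of \cite{SW}. We also remove the restriction on the dimension and prove that the two growth indices coincide.

\subsection{Setting}
Let $d\ge1$ and $\alpha\in(0,2)$. The heat kernel $q_t(x)$ of $-(-\Delta)^{\alpha/2}$ satisfies (see \cite{BG60})
\begin{equation}\label{eq:q}
q_t(x)=t^{-d/\alpha}q_1(t^{-1/\alpha}x)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\end{equation}
We write $Q_tu=q_t*u$. Let $W$ be a Gaussian space-time white noise. Let $\mu$ be an independent Poisson random measure on $(0,\infty)\times\R^d\times\R$ with intensity $\nu=\d t\,\d x\,\lambda(\d z)$, where $\lambda$ is a L\'evy measure. They generate the filtration $(\cF_t)$. For $\rho\ge0$ put
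$$\Lambda(\d t,\d x)=\rho W(\d t,\d x)+\int_\R z\,(\mu-\nu)(\d t,\d x,\d z).$$
This is the case $b=0$ of \cite{SW}, which includes symmetric $\lambda$. \emph{We always assume that $\lambda\ne0$, that
\begin{equation}\label{eq:mom}
\int_\R|z|^\ell\,\lambda(\d z)<\infty\quad\text{for some }\ell\in(1,1+\alpha/d),
\end{equation}
and that $\rho=0$ if $\ell<2$. The function $u_0$ is bounded and measurable, and $\sigma$ has a finite Lipschitz constant $L_\sigma$ and satisfies $L_{\sigma,0}:=\inf_{w\ne0}|\sigma(w)|/|w|>0$.}

Let $X$ be the mild solution constructed in \cite[Theorem 2.1]{SW}. It is predictable and satisfies
\begin{equation}\label{eq:mild}
X(t,x)=Q_tu_0(x)+\int_{(0,t)\times\R^d}q_{t-s}(x-y)\sigma(X(s,y))\,\Lambda(\d s,\d y).
\end{equation}
The sign of $\sigma$ is constant on each open half-line. Hence the next condition says that, whatever the sign of the solution, some jumps create mass of the opposite sign:
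\begin{equation}\label{eq:N}\tag{N}
\lambda(\{z:z\,w\,\sigma(w)<0\})>0\quad\text{for }w=1\text{ and for }w=-1.
\end{equation}
It holds for every $\sigma$ if $\lambda$ charges both half-lines, and in particular if $\lambda$ is symmetric.

\subsection{Lyapunov exponents and growth indices}
For $p>0$ and $\eta>0$, set
\begin{gather*}
\overline\gamma(p)=\limsup_{t\to\infty}\frac1t\sup_{x}\log E[|X(t,x)|^p],\qquad
\underline\gamma(p)=\liminf_{t\to\infty}\frac1t\inf_{x}\log E[|X(t,x)|^p],\\
H_p(\eta)=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge e^{\eta t}}\log E[|X(t,x)|^p].
\end{gather*}
The growth indices of exponential type are
$$\overline\lambda(p)=\inf\{\eta>0:H_p(\eta)<0\},\qquad \underline\lambda(p)=\sup\{\eta>0:H_p(\eta)>0\},$$
with $\sup\emptyset=0$. Since $H_p$ is nonincreasing, $\underline\lambda(p)\le\overline\lambda(p)$.

Theorem 1.1 of \cite{SW} assumes that $\alpha>d=1$ and that $\lambda$ is symmetric. It gives $0<\underline\gamma(p)\le\overline\gamma(p)<\infty$ for $p\in(1,1+\alpha)$. For nonnegative decaying $u_0$, it gives $0<\underline\lambda(p)\le\overline\lambda(p)<\infty$ for $p\in[2,1+\alpha)$. Our main result is the following.

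\begin{thm}\label{thm1}
Let $d\ge1$, $\alpha\in(0,2)$ and $p\in[1,\ell]$. If $p=1$, assume \eqref{eq:N}.
\begin{itemize}
\item[{\rm(i)}] If $\inf_xu_0(x)>0$, then
$$0<\underline\gamma(p)\le\overline\gamma(p)<\infty.$$
\item[{\rm(ii)}] If $\sigma(0)=0$, $u_0$ does not vanish almost everywhere, and $|u_0(x)|\le C_0(1+|x|)^{-\vartheta}$ for some $C_0,\vartheta>0$, then
$$0<\underline\lambda(p)=\overline\lambda(p)<\infty.$$
\end{itemize}
\end{thm}

The second theorem describes what happens below $p=1$, and when \eqref{eq:N} fails.

\begin{thm}\label{thm2}
\begin{itemize}
\item[{\rm(i)}] Assume \eqref{eq:N}. There is $p_0<1$ such that for $p\in(p_0,1)$, Theorem {\rm\ref{thm1}(i)} holds, and Theorem {\rm\ref{thm1}(ii)} holds with ``$\le$'' in place of ``$=$''.
\item[{\rm(ii)}] Let $p\in(0,1)$. There are $\beta>0$ and a finitely supported $\lambda$ charging both half-lines such that, for $\rho=0$, $\sigma(w)=\beta w$ and every bounded $u_0$, we have $\overline\gamma(p)<0$ and $\overline\lambda(p)=0$. If $\alpha>d=1$, then $\lambda$ can be chosen symmetric.
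\item[{\rm(iii)}] Let $\rho=0$, $\sigma(1)\sigma(-1)<0$ and $u_0\ge0$. If \eqref{eq:N} fails, then $E[|X(t,x)|]=Q_tu_0(x)$.
\end{itemize}
\end{thm}

Moments of order $1+\alpha/d$ are infinite (Remark \ref{rem:top}). Thus $[1,1+\alpha/d)$ is exactly the set of $p$ for which the conclusions of Theorem \ref{thm1} hold for all $\sigma$ and all two-sided $\lambda$ with finite moments. For $\alpha>d=1$ the same is true within the symmetric class of \cite{SW}. Moreover, for $\sigma(w)=w$, $\rho=0$ and $u_0\equiv1$, the first absolute moment grows exponentially \emph{if and only if} the noise has negative jumps.

We comment on the proofs and on their relation to earlier work.

\begin{itemize}
\item[(i)] In \cite{CK19}, intermittency of order one is obtained only for noises with positive mean. For centered noises, \cite{CK19,SW} rely on \cite[Lemma 3.4]{CK19}, which requires $p>1$. We use the Meyer--It\^o formula instead, and count the jumps that carry the martingale $E[X(t,x)\mid\cF_s]$ across zero.

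An atom of $\mu$ at time distance $R$ from $t$ has weight of order $R^{-d/\alpha}$. A nearby atom occurring a time $\varepsilon/R$ earlier multiplies this weight by $(R/\varepsilon)^{d/\alpha}$. The expected number of such pairs is of order $\varepsilon^{1+d/\alpha}$, \emph{independently of $R$}. The pair dominates the martingale, and a third atom then reverses its sign. Summing over dyadic $R$ gives an arbitrarily large gain.

The idea that groups of close atoms cause intermittency in high dimensions comes from \cite{BCL23}, where it is used through a change of measure for positive solutions of the linear equation.

\item[(ii)] For $p\in(1,2)$, \cite[Proposition 5.1]{SW} gives only subexponential propagation, and the positivity of $\underline\lambda(p)$ is left open there. Theorem \ref{thm1}(ii) settles this question. For Gaussian noise, the equality of the two indices was asked after \cite[Theorem 3.6]{CD15}. We prove it for L\'evy noise by a Harnack inequality for moments, with no assumption on the behavior of $\sigma(w)/w$ beyond the two-sided bounds.

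\item[(iii)] The proof of Theorem \ref{thm2}(ii) adapts the coarse graining and change of measure method for directed polymers \cite{CV06,L10,BCL23} to signed solutions. Three questions are not settled here. The first is the case $p=1$ when $\lambda$ is one-sided and $\sigma$ does not change sign. The second is the equality of the indices for $p<1$. The third is whether $\lambda$ can be symmetric in Theorem \ref{thm2}(ii) when $d\ge\alpha$.
\end{itemize}

Section \ref{s2} contains two estimates for martingales attached to the solution. Sections \ref{s3} and \ref{s4} prove the two parts of Theorem \ref{thm1}, and Section \ref{s5} proves Theorem \ref{thm2}. The Appendix collects known martingale inequalities and convolution bounds for $q_t(x)$.

\section{Martingales associated with mild solutions}\label{s2}
In Sections \ref{s2}--\ref{s4} we fix $p\in[1,\ell]$, and assume \eqref{eq:N} if $p=1$. Put $\kappa=d/\alpha$ and $p_*=1+\alpha/d$. Let $\|\cdot\|_p$ denote the norm of $L^p(P)$, and write
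$$Y=\sigma(X),\qquad a(t,x)=\|X(t,x)\|_p,\qquad \hat a(t,x)=\|Y(t,x)\|_p.$$
Since $E[X(t,x)]=Q_tu_0(x)$,
\begin{equation}\label{eq:ahat}
\hat a(t,x)\ge L_{\sigma,0}\,a(t,x)\ge L_{\sigma,0}|Q_tu_0(x)|.
\end{equation}
The positive constants $c,C$ may change from line to line. They do not depend on space-time points or on the parameters $R,n,\varepsilon$ below.

By \cite[Theorem 2.1 and its proof]{SW}, the Picard iterates of \eqref{eq:mild} converge to $X$ geometrically in $L^\ell$, uniformly on bounded time intervals, and there is $\beta_0>0$ such that
\begin{equation}\label{eq:apriori}
\|X(t,x)\|_\ell\le Ce^{\beta_0t}(1+|x|)^{-\vartheta}.
\end{equation}
Here $\vartheta=0$ in general. Under the assumptions of Theorem \ref{thm1}(ii), we decrease $\vartheta$ so that $0<\vartheta<\alpha$, and \eqref{eq:apriori} holds with this $\vartheta$.

For $0\le s\le t$ define the martingale
$$M^{t,x}_s=Q_tu_0(x)+\int_{(0,s]\times\R^d}q_{t-u}(x-v)Y(u,v)\,\Lambda(\d u,\d v).$$
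Its terminal value is $X(t,x)$, and an atom $(u,v,z)$ of $\mu$ makes it jump by $zq_{t-u}(x-v)Y(u,v)$.

Fix a compact set $B\subset\R\setminus\{0\}$ with $\lambda(B)>0$. If $p=1$, choose it so that \eqref{eq:N} holds for $\lambda|_B$. Write $N(A)=\mu(A\times B)$. Let $f(m)=|m|^p$, let $f'$ be its left derivative, and put
$$D(m,h)=f(m+h)-f(m)-f'(m)h\ge0,\qquad \Psi(m,h)=\int_BD(m,zh)\,\lambda(\d z).$$

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item[{\rm(1)}] The function $G(s,y)=E[\Psi(M_s^{t,x},q_{t-s}(x-y)Y(s,y))]$ satisfies
$$\int_0^t\int_{\R^d}G(s,y)\,\d y\,\d s\le a(t,x)^p.$$
\item[{\rm(2)}] There are $c_0,K>0$ such that $\Psi(m,q\sigma(w))\ge c_0|m|^p$ whenever $q>0$, $mw>0$ and $q|w|\ge K|m|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M=M^{t,x}$. By the Meyer--It\^o formula \cite[Chapter IV]{P05}, the process $f(M_s)-f(M_0)-\sum_{u\le s}D(M_{u-},\Delta M_u)$ is a local martingale plus a nondecreasing process. Since $f(M)$ is a submartingale, localization gives
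$$E\Big[\sum_{u\le t}D(M_{u-},\Delta M_u)\Big]\le E[f(M_t)].$$
Now apply the compensation formula, and note that $M_{s-}=M_s$ a.s.\ for each $s$.

(2) If $p>1$, Young's inequality gives $D(m,h)\ge\frac12|h|^p-C|m|^p$ for all $m,h$. If $p=1$, then $D(m,h)\ge2(|h|-|m|)$ when $mh<0$. For $h=zq\sigma(w)$, this sign condition means $zw\sigma(w)<0$. By \eqref{eq:N}, it holds on a subset of $B$ whose measure is bounded below. In both cases $|h|\ge L_{\sigma,0}K|m|\min_B|z|$, so it suffices to take $K$ large.
\end{proof}

We work on the canonical space of $(W,\mu)$. For a functional $F$ and $\xi=(u,v,z)$, let $F^\xi$ be the value of $F$ at $(W,\mu+\delta_\xi)$. The Mecke formula \cite[Theorem 4.1]{LP18} states that, for $F_\xi\ge0$,
\begin{equation}\label{eq:mecke}
E\Big[\int F_\xi\,\mu(\d\xi)\Big]=\int E[(F_\xi)^\xi]\,\nu(\d\xi).
\end{equation}
In particular, if $F_n\to F$ in probability, then $F_n^\xi\to F^\xi$ in $\nu\otimes P$-measure on sets of finite $\nu$-measure. If $\Phi$ is predictable, then $\Phi^\xi=\Phi$ up to time $u$. If moreover the right side of \eqref{eq:BJ} is finite, then for a.e.\ $\xi$,
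\begin{equation}\label{eq:commute}
\Big(\int\Phi\,\d\Lambda\Big)^\xi=z\Phi(u,v)+\int\Phi^\xi\,\d\Lambda.
\end{equation}
This is immediate for simple $\Phi$, and it extends by the continuity in measure just noted.

\begin{lem}\label{lem:add}
There is $\tau_0\in(0,1]$ with the following property. Let $0<s\le t$ and $x\in\R^d$. For a.e.\ $\xi=(u,v,z)$ with $0<s-u\le\tau_0$ and $z\in B$,
$$(M^{t,x}_s)^\xi=M_s^{t,x}+q_{t-u}(x-v)\,(zY(u,v)+\mathcal R),\qquad E[|\mathcal R|^\ell\mid\cF_u]^{1/\ell}\le\frac{|zY(u,v)|}{32}.$$
\end{lem}

\begin{proof}
Let $X_0(t,x)=M_{0,s}^{t,x}=Q_tu_0(x)$. Define $M^{t,x}_{n+1,s}$ like $M_s^{t,x}$, with $\sigma(X_n)$ in place of $Y$, and put $X_{n+1}(t,x)=M^{t,x}_{n+1,t}$. Write
$$h_n=z\sigma(X_n(u,v)),\qquad D_n=(M^{t,x}_{n,s})^\xi-M_{n,s}^{t,x},\qquad \|\cdot\|_{\ell,u}=E[|\cdot|^\ell\mid\cF_u]^{1/\ell}.$$
By \eqref{eq:commute},
$$D_{n+1}-h_nq_{t-u}(x-v)=\int_{(u,s]\times\R^d}q_{t-u'}(x-v')\,(\sigma(X_n^\xi)-\sigma(X_n))(u',v')\,\Lambda(\d u',\d v').$$

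Suppose that $\|D_n\|_{\ell,u}\le e_nq_{t-u}(x-v)$ for all admissible $(s,t,x)$, where $e_n$ is $\cF_u$-measurable. This holds for $n=0$ with $e_0=0$. Taking $s=t$ bounds $X_n^\xi-X_n$. The conditional form of \eqref{eq:BJ}, Minkowski's inequality and Lemma \ref{lem:conv}(2) then give
$$\|D_{n+1}-h_nq_{t-u}(x-v)\|_{\ell,u}\le Ce_nq_{t-u}(x-v)\sum_{k\in\{\ell\wedge2,\ell\}}\tau_0^{\delta_k/k}\le\frac{e_n}{64}\,q_{t-u}(x-v),$$
provided that $\tau_0$ is small. So we may take $e_{n+1}=|h_n|+e_n/64$.

Since $h_n\to zY(u,v)$ a.s., we have $e_n\to\frac{64}{63}|zY(u,v)|$ a.s. The conditional Fatou lemma, applied along a subsequence on which $D_n$ converges a.e., completes the proof.
\end{proof}

Let $A\subset(s-\tau_0,s)\times\R^d$ be a bounded set of points with positive time coordinate, and let $s\le t$. Lemma \ref{lem:add}, \eqref{eq:mecke} and $|Y^\xi|\le|Y|+L_\sigma|X^\xi-X|$ yield
\begin{align}
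E[|M_s^{t,x}|^pN(A)]&\le C\int_A\{a(t,x)^p+q_{t-u}(x-v)^p\,\hat a(u,v)^p\}\,\d u\,\d v,\label{eq:palmM}\\
E[|Y(s,y)|^pN(A)]&\le C\int_A\{\hat a(s,y)^p+q_{s-u}(y-v)^p\,\hat a(u,v)^p\}\,\d u\,\d v.\label{eq:palmY}
\end{align}

\section{Lyapunov exponents of order $p$}\label{s3}
The upper bound $\overline\gamma(p)\le p\beta_0$ follows from \eqref{eq:apriori}. The lower bounds rest on the next statement.

\begin{prop}\label{prop:amp}
For all integers $n\ge1$, $t>2^n$ and $x\in\R^d$,
$$a(t,x)\ge c\,n^{1/p_*}\inf\{\hat a(s,y):1\le t-s\le2^n,\ |y-x|\le\sqrt d\,2^{n/\alpha}\}.$$
\end{prop}

We need two lemmas. The first measures the effect of one atom.

\begin{lem}\label{lem:one}
There is $\tau_1\in(0,\tau_0/2]$ with the following property. Let $A=I\times J$, where $I\subset(0,t)$ is an interval of length at most $\tau_1$ and $J$ is a cube of side at most $1$. Then
$$\inf_{(u,v)\in A}q_{t-u}(x-v)^p\int_A\hat a^p\le C\big\{E[|X(t,x)|^p;N(A)\ge1]+|A|\,a(t,x)^p\big\}.$$
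\end{lem}

\begin{proof}
Let $T$ be the time of the first atom in $A\times B$, with $T=\infty$ if there is none. By \eqref{eq:palmY} and Lemma \ref{lem:conv}(1), for $\tau_1$ small,
$$\int_AE[|Y(s,y)|^p;T<s]\,\d s\,\d y\le C(\tau_1+\tau_1^{\delta_p})\int_A\hat a^p\le\frac12\int_A\hat a^p.$$
With $M=M^{t,x}$, the compensation formula therefore gives
\begin{align*}
E[|\Delta M_T|^p;T<\infty]&=\int_B|z|^p\lambda(\d z)\int_Aq_{t-u}(x-v)^pE[|Y(u,v)|^p;T\ge u]\,\d u\,\d v\\
&\ge c\inf_{(u,v)\in A}q_{t-u}(x-v)^p\int_A\hat a^p.
\end{align*}
It also gives $E[|M_{T-}|^p;T<\infty]\le\lambda(B)|A|\,a(t,x)^p$. By optional stopping, $E[|M_T|^p;T<\infty]\le E[|X(t,x)|^p;T<\infty]$. Since $|\Delta M_T|^p\le2^p(|M_T|^p+|M_{T-}|^p)$, the lemma follows.
\end{proof}

Fix $(t,x)$, and write $M=M^{t,x}$ and $a=a(t,x)$. For $1\le R<t/2$ define
\begin{align*}
\cB_R&=(t-2R,t-R)\times\big(x+(-2R^{1/\alpha},2R^{1/\alpha})^d\big),\\
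\cB'_R&=(t-2R,t-3R/2)\times\big(x+(-R^{1/\alpha},R^{1/\alpha})^d\big).
\end{align*}
Both boxes have volume comparable to $R^{1+\kappa}$, and $q_{t-s}(x-y)\asymp R^{-\kappa}$ on $\cB_R$. Cutting $\cB_R$ into at most $CR^{1+\kappa}$ sets as in Lemma \ref{lem:one}, we get
\begin{equation}\label{eq:box}
R^{-p\kappa}\int_{\cB_R}\hat a^p\le CR^{1+\kappa}a^p.
\end{equation}

For $\theta\in(0,\tau_0/2]$ let $\Gamma=(\theta/2,\theta)\times[0,\theta^{1/\alpha})^d$. Then $\cB_R'+\Gamma\subset\cB_R$, and $q\asymp\theta^{-\kappa}$ on $\Gamma$. We fix $\theta$, independently of $R$, so small that $\lambda(B)|\Gamma|\le1/2$ and
\begin{equation}\label{eq:theta}
\frac{q_{t-s}(x-y)\,q_{s-u}(y-v)}{q_{t-u}(x-v)}\ge3K\qquad\text{for }(u,v)\in\cB'_R,\ (s,y)\in(u,v)+\Gamma.
\end{equation}
The second lemma shows that a dominant jump of $M$ contributes to the function $G$ of Lemma \ref{lem:convex}, whatever its sign.

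\begin{lem}\label{lem:flip}
For every predictable field $\chi$ with values in $\{0,1\}$ that vanishes outside $\cB'_R$,
$$C\int_{\cB_R}G\ge\int_{\cB'_R}\d u\,\d v\int_{(u,v)+\Gamma}E\Big[\chi(u,v)\Big(\frac{c|Y(u,v)|^p}{R^{p\kappa}}-|M_s|^p-\frac{|X(s,y)|^p}{R^{p\kappa}}\Big)\Big]\,\d s\,\d y.$$
\end{lem}

\begin{proof}
Fix $(s,y)\in\cB_R$. Put $A=(s,y)-\Gamma$ and $F=\Psi(M_s,q_{t-s}(x-y)Y(s,y))\ge0$. Let $\mathcal E_u$ be the event that $A\times B$ contains no atom after time $u$. It is independent of $\cF_u$, and $P(\mathcal E_u)\ge1/2$. At most one atom of $A\times B$ is the last one, so \eqref{eq:mecke} gives
\begin{equation}\label{eq:last}
G(s,y)=E[F]\ge\int_{A\times B}E[\chi(u,v)\1_{\mathcal E_u}F^\xi]\,\nu(\d\xi).
\end{equation}

Let $\xi=(u,v,z)\in A\times B$ with $(u,v)\in\cB_R'$. Write $h=zY(u,v)$, $q'=q_{t-u}(x-v)$ and $q''=q_{s-u}(y-v)$. Applying Lemma \ref{lem:add} to $M_s$ and to $X(s,y)=M_s^{s,y}$, we have
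$$M_s^\xi=q'(h+e_1),\qquad X(s,y)^\xi=q''(h+e_2),$$
where
$$e_1=\frac{M_s}{q'}+\mathcal R_1,\qquad e_2=\frac{X(s,y)}{q''}+\mathcal R_2,\qquad E[|\mathcal R_i|^p\mid\cF_u]\le32^{-p}|h|^p.$$

Suppose that $|e_1|\vee|e_2|<|h|/2$. Then $M_s^\xi$ and $X(s,y)^\xi$ have the sign of $h$, and $q_{t-s}(x-y)|X(s,y)^\xi|\ge K|M_s^\xi|$ by \eqref{eq:theta}. Lemma \ref{lem:convex}(2) gives $F^\xi\ge c_0(q'|h|/2)^p$. Since $F^\xi\ge0$ otherwise, we have in all cases
$$F^\xi\ge c_0(q')^p\big(2^{-p}|h|^p-|e_1|^p-|e_2|^p\big).$$
Multiply by $\chi(u,v)\1_{\mathcal E_u}$ and take expectations. As $2\cdot2^p\cdot32^{-p}\le2^{-p-2}$,
$$E[\chi(u,v)\1_{\mathcal E_u}F^\xi]\ge c_0(q')^pE\Big[\chi(u,v)\Big(2^{-p-2}|h|^p-2^p\Big|\frac{M_s}{q'}\Big|^p-2^p\Big|\frac{X(s,y)}{q''}\Big|^p\Big)\Big].$$
Here $q'\asymp R^{-\kappa}$ and $q''\asymp1$. Insert this in \eqref{eq:last} and integrate over $(s,y)\in\cB_R$.
\end{proof}

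\begin{proof}[Proof of Proposition {\rm\ref{prop:amp}}]
Let $m$ be the infimum in the statement. We may assume that $m>0$. By \eqref{eq:box} with $R=1$, we have $m\le Ca$. The rest of the proof has three steps.

(1) Let $R\in\{1,2,4,\dots,2^{n-1}\}$, $\varepsilon\in(0,\tau_1]$ and $\tau=\varepsilon/R$. Partition $\cB_R'$ into congruent cells $\cC=I\times J$, where $|I|\in[\tau/2,\tau]$ and $J$ is a cube with side in $[\tau^{1/\alpha}/2,\tau^{1/\alpha}]$. Their common volume $\omega$ satisfies
\begin{equation}\label{eq:crit}
\omega R^{1+\kappa}\asymp\varepsilon^{1+\kappa}.
\end{equation}
Let $\cC^-$ and $\cC^+$ be the first and the last third of $\cC$ in time. Define the predictable field
$$\chi(u,v)=\sum_{\cC}\1_{\cC^+}(u,v)\,\1_{\{N(\cC^-)\ge1\}}.$$

For $(u,v)\in\cC^+$, the kernel $q_{u-\cdot}(v-\cdot)$ is at least $c\tau^{-\kappa}$ on $\cC^-$. Apply Lemma \ref{lem:one} with $A=\cC^-$ and with $(u,v)$ in place of $(t,x)$. Together with $|Y|\ge L_{\sigma,0}|X|$, this gives
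$$E[\chi(u,v)|Y(u,v)|^p]\ge\omega\big(c\tau^{-p\kappa}m^p-C\hat a(u,v)^p\big).$$
We integrate over the union of the sets $\cC^+$. By \eqref{eq:box} and $R\tau=\varepsilon$,
\begin{equation}\label{eq:gain}
R^{-p\kappa}\int_{\cB'_R}E[\chi|Y|^p]\ge\omega R^{1+\kappa}\big(c\varepsilon^{-p\kappa}m^p-Ca^p\big).
\end{equation}

(2) Let $(u,v)\in\cC^+$ and $(s,y)\in(u,v)+\Gamma$. For $(u',v')\in\cC^-$ we have $\theta/2\le s-u'\le\tau_0$, and hence $q_{s-u'}(y-v')\le C$. As $\chi(u,v)\le N(\cC^-)$, \eqref{eq:palmM} and \eqref{eq:palmY} yield
$$E\Big[\chi(u,v)\Big(|M_s|^p+\frac{|X(s,y)|^p}{R^{p\kappa}}\Big)\Big]\le C\Big(\omega a^p+\frac{\omega\,\hat a(s,y)^p}{R^{p\kappa}}+\frac1{R^{p\kappa}}\int_\cC\hat a^p\Big).$$
Integrate in $(s,y)$ and $(u,v)$, and sum over the cells. By \eqref{eq:box}, the result is at most $C\omega R^{1+\kappa}a^p$. With Lemma \ref{lem:flip} and \eqref{eq:gain}, we obtain
$$\int_{\cB_R}G\ge\omega R^{1+\kappa}\big(c_1\varepsilon^{-p\kappa}m^p-C_1a^p\big).$$

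(3) Choose $\varepsilon=(\varepsilon_0m/a)^{1/\kappa}$. Here the constant $\varepsilon_0$ is so small that $c_1\varepsilon_0^{-p}\ge C_1+1$ and $\varepsilon\le\tau_1$; the latter is possible because $m\le Ca$. Since $(1+\kappa)/\kappa=p_*$, \eqref{eq:crit} gives
$$\int_{\cB_R}G\ge c\,(m/a)^{p_*}a^p.$$
The $n$ boxes $\cB_R$ are disjoint. Hence Lemma \ref{lem:convex}(1) gives $cn(m/a)^{p_*}\le1$, which is the assertion.
\end{proof}

We now iterate this bound from an arbitrary small box.

\begin{prop}\label{prop:growth}
There is $\gamma_0>0$ with the following property. Let $t_1\ge\tau_1$, $x_1\in\R^d$ and $A=(t_1-\tau_1,t_1)\times(x_1+[0,1)^d)$. Then for all $t\ge t_1+1$ and $x\in\R^d$,
$$a(t,x)\ge\frac{c\,e^{\gamma_0(t-t_1)}}{(1+|x-x_1|)^{d+\alpha}}\Big(\int_A\hat a^p\Big)^{1/p}.$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:amp} and \eqref{eq:ahat}, we can fix $T=2^n$ and $r_0=\sqrt d\,T^{1/\alpha}$ so that, for $t>T$,
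\begin{equation}\label{eq:step}
a(t,x)\ge2^{d+\alpha}e\,\inf\{a(s,y):1\le t-s\le T,\ |y-x|\le r_0\}.
\end{equation}
Put $\gamma_0=1/T$ and
$$\psi(t,x)=c_2\,e^{\gamma_0(t-t_1)}(r_0+|x-x_1|)^{-d-\alpha}\Big(\int_A\hat a^p\Big)^{1/p}.$$
If $c_2$ is small, Lemma \ref{lem:one} and \eqref{eq:q} give $a\ge\psi$ for $1\le t-t_1\le T+1$. For $(s,y)$ as in \eqref{eq:step}, we have $\psi(s,y)\ge2^{-d-\alpha}e^{-1}\psi(t,x)$. Thus \eqref{eq:step} extends the inequality $a\ge\psi$ by one unit of time at each step.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}(i)}]
By \eqref{eq:ahat}, $\hat a\ge L_{\sigma,0}\inf u_0>0$. Proposition \ref{prop:growth} with $t_1=1$ and $x_1=x$ gives $\inf_xa(t,x)\ge ce^{\gamma_0t}$ for $t\ge2$. Hence $p\gamma_0\le\underline\gamma(p)\le\overline\gamma(p)\le p\beta_0$.
\end{proof}

\section{Growth indices of exponential type}\label{s4}
In this section the assumptions of Theorem \ref{thm1}(ii) are in force.

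\subsection{Upper and lower bounds}
By \eqref{eq:apriori}, $\overline\lambda(p)\le\beta_0/\vartheta$. Since $Q_su_0\to u_0$ in $L^1_{\rm loc}$ as $s\to0$, \eqref{eq:ahat} shows that $\int_A\hat a^p>0$ for some box $A$ as in Proposition \ref{prop:growth}. Therefore, for all large $t$,
\begin{equation}\label{eq:tail}
a(t,x)\ge ce^{\gamma_0t}(1+|x|)^{-d-\alpha}.
\end{equation}
Hence $\underline\lambda(p)\ge\gamma_0/(d+\alpha)>0$.

\subsection{Equality of the indices}
We shall apply Proposition \ref{prop:growth} near the front. For this we must pass from the value of $a$ at one point to its values on a box.

\begin{prop}\label{prop:harnack}
For $t\ge1$, $x\in\R^d$ and $(t',x')\in[t+1,t+2]\times(x+[0,1]^d)$,
$$a(t,x)\le Ct\,\{a(t',x')+(1+|x|)^{-\vartheta}+e^{-t}\}.$$
\end{prop}

\begin{proof}
We replace $\ell$ by $p$ if $p\ge2$, and by $\ell\wedge2$ if $p<2$. This preserves our assumptions, and now either $\ell\le2$ or $\ell=p$.

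(1) For $\epsilon\in(0,1]$ let $U=(0,\epsilon)\times\{|y|<\epsilon\}$. Write
$$X(s,y)=F(s,y)+\int(q\1_U)(s-u,y-v)\,Y(u,v)\,\Lambda(\d u,\d v).$$
Here $F(s,y)=Q_su_0(y)+J(s,y)$, and $J$ is a predictable version of the rest of the stochastic integral in \eqref{eq:mild}.

For a stopping time $\tau$ put $g(s,y)=E[|X(s,y)|^\ell;s\le\tau]$. On $\{s\le\tau\}$ we may insert $\1_{\{u\le\tau\}}$ in the integral above. By \eqref{eq:BJ}, H\"older's inequality and $|Y|\le L_\sigma|X|$,
$$g(s,y)\le2^\ell E[|F(s,y)|^\ell;s\le\tau]+(k\star g)(s,y),\qquad k=C(q^\ell+q^{\ell\wedge2})\1_U.$$
Here $\star$ is the time-space convolution, and $C$ does not depend on $\epsilon$. Fix $\epsilon$ so that $\int k\le1/2$. Since $g$ is bounded up to time $t$, iteration gives
\begin{equation}\label{eq:dom}
E[|X(t,x)|^\ell;t\le\tau]\le2^\ell E\Big[\int\1_{\{s\le\tau\}}|F(s,y)|^\ell\,\pi(\d s,\d y)\Big],
\end{equation}
where $\pi=\delta_{(t,x)}+\sum_{j\ge1}k^{\star j}(t-s,x-y)\,\d s\,\d y$ on $(0,t]\times\R^d$.

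The $j$th term has mass at most $2^{-j}$ and is supported in $\{t-s\le j,\ |x-y|\le j\}$. Hence every power of
$$\Pi(s,y)=(1+(t-s)^{1/\alpha}+|x-y|)^{d+\alpha}$$
has a $\pi$-integral that is bounded uniformly in $(t,x)$.

By \eqref{eq:dom}, the process $r\mapsto|X(t,x)|^\ell\1_{\{t\le r\}}$ is dominated, in the sense of Lemma \ref{lem:mart}(4), by the predictable increasing process $r\mapsto2^\ell\int\1_{\{s\le r\}}|F|^\ell\,\d\pi$. That lemma (or \eqref{eq:dom} itself, if $p=\ell$) gives
\begin{equation}\label{eq:aF}
a(t,x)\le C\,\big\|\,\|F\|_{L^\ell(\pi)}\big\|_p.
\end{equation}

(2) Since $\vartheta<\alpha$, \eqref{eq:q} and the inequality $1+|x|\le(1+|y|)(1+|x-y|)$ give
$$|Q_su_0(y)|\le C(1+s)(1+|y|)^{-\vartheta}\le Ct(1+|x|)^{-\vartheta}\,\Pi(s,y).$$
So $Q_su_0$ contributes at most $Ct(1+|x|)^{-\vartheta}$ to \eqref{eq:aF}.

Next let $u<s\le t$ and $(s-u,y-v)\notin U$. Then $\Delta:=(s-u)^{1/\alpha}+|y-v|$ is bounded below, so
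$$(t'-u)^{1/\alpha}+|x'-v|\le C\Delta\,(1+(t-s)^{1/\alpha}+|x-y|).$$
By \eqref{eq:q}, $q_{s-u}(y-v)\le C\Pi(s,y)\,q_{t'-u}(x'-v)$. Thus
$$J(s,y)=\int\phi_{s,y}(u,v)\,q_{t'-u}(x'-v)Y(u,v)\,\Lambda(\d u,\d v),$$
with a deterministic function $0\le\phi_{s,y}\le C\Pi(s,y)$.

Let $S$ be the square root of the quadratic variation of $M^{t',x'}-M_0^{t',x'}$ at time $t'$. We claim that
\begin{equation}\label{eq:JS}
\big\|\,\|J\|_{L^\ell(\pi)}\big\|_p\le C\|S\|_p.
\end{equation}
If $\ell=p$, this follows from Fubini's theorem and Lemma \ref{lem:mart}(2), applied to each $J(s,y)$. If $\ell\le2$, then $\|J\|_{L^\ell(\pi)}\le C\|J\|_{L^2(\pi)}$. Moreover, $J$ is the terminal value of an $L^2(\pi)$-valued martingale with quadratic variation at most $CS^2$. So Lemma \ref{lem:mart}(2) applies again.

(3) If $p>1$, then $\|S\|_p\le Ca(t',x')$ by Lemma \ref{lem:mart}(2) and Doob's inequality. If $p=1$, Lemma \ref{lem:mart}(3) gives $P(S>r)\le Ca(t',x')/r$, while $\|S\|_\ell\le Ce^{\beta_0t}$ by \eqref{eq:apriori}. Split the integral $E[S]=\int_0^\infty P(S>r)\,\d r$ at $e^{-t}$ and $e^{Lt}$, where $L=(\ell\beta_0+1)/(\ell-1)$. This gives
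$$E[S]\le e^{-t}+C(L+1)\,t\,a(t',x')+Ce^{-t}.$$
With \eqref{eq:aF} and \eqref{eq:JS}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}(ii)}]
It remains to show that $\overline\lambda(p)\le\underline\lambda(p)$. Let $0<\eta'<\eta<\overline\lambda(p)$, so that $H_p(\eta)\ge0$. Put $\delta=\eta/\eta'-1$, and take $0<\epsilon<\min\{1,\vartheta\eta,\gamma_0\delta\}$.

There are $t_j\to\infty$ and $|x_j|\ge e^{\eta t_j}$ with $a(t_j,x_j)\ge e^{-\epsilon t_j}$. For large $j$, Proposition \ref{prop:harnack} gives
$$a\ge ct_j^{-1}e^{-\epsilon t_j}\quad\text{on }[t_j+1,t_j+2]\times(x_j+[0,1]^d).$$
By \eqref{eq:ahat} and Proposition \ref{prop:growth}, applied with $(t_j+2,x_j)$ in place of $(t_1,x_1)$,
$$a((1+\delta)t_j,x_j)\ge ct_j^{-1}e^{(\gamma_0\delta-\epsilon)t_j}.$$
As $|x_j|\ge e^{\eta'(1+\delta)t_j}$, we obtain $H_p(\eta')>0$. Hence $\underline\lambda(p)\ge\eta'$, and we let $\eta'\uparrow\overline\lambda(p)$.
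\end{proof}

\section{The range of exponents: $p\in(0,1]$}\label{s5}
\subsection{Lower bounds}
\begin{proof}[Proof of Theorem {\rm\ref{thm2}(i)}]
For $p<1$ define $\theta\in(0,1)$ by $1=(1-\theta)/p+\theta/\ell$. Then $\theta\to0$ as $p\uparrow1$. By H\"older's inequality and \eqref{eq:apriori},
$$\|X(t,x)\|_p^{1-\theta}\ge\|X(t,x)\|_1\|X(t,x)\|_\ell^{-\theta}\ge ce^{-\theta\beta_0t}\|X(t,x)\|_1.$$
Let $\gamma_0$ be the constant of Proposition \ref{prop:growth} for the exponent $1$. If $\theta\beta_0<\gamma_0$, the proof of Theorem \ref{thm1}(i) gives $\underline\gamma(p)>0$, and \eqref{eq:tail} gives $\underline\lambda(p)>0$, under the respective assumptions. The upper bounds follow from \eqref{eq:apriori}.
\end{proof}

\subsection{Upper bounds}
\begin{proof}[Proof of Theorem {\rm\ref{thm2}(ii)}]
By Jensen's inequality we may assume that $d/(d+\alpha)<p<1$. We take $\lambda=\lambda_n$, where either
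\begin{itemize}
\item[(a)] $\lambda_n=\delta_1+n^{-1}\delta_{-1}$ and $\ell\in(1,p_*\wedge2)$, or
\item[(b)] $\alpha>d=1$, $\lambda_n=\frac n2(\delta_{n^{-1/2}}+\delta_{-n^{-1/2}})$ and $\ell=2$.
\end{itemize}
In both cases $\int|z|^\ell\lambda_n(\d z)\le2$. Define
$$Z(s,y;t,x)=\sum_{k\ge0}\beta^k\int_{s<s_1<\dots<s_k<t}q_{s_1-s}(y_1-y)\cdots q_{t-s_k}(x-y_k)\prod_{i=1}^k\Lambda(\d s_i,\d y_i),$$
where the term $k=0$ is $q_{t-s}(x-y)$. By \eqref{eq:BJ} and Lemma \ref{lem:conv}(3), the series converges in $L^\ell$ uniformly in $n$, and
\begin{equation}\label{eq:Z}
\|Z(s,y;t,x)\|_\ell\le C_\beta\,q_{t-s}(x-y),\qquad 0<t-s\le2.
\end{equation}
The field $Z(s,\cdot\,;t,\cdot)$ is independent of $\cF_s$, and its law is invariant under translations. By linearity and uniqueness,
\begin{equation}\label{eq:flow}
X(t,x)=\int_{\R^d}X(s,y)Z(s,y;t,x)\,\d y.
\end{equation}

(1) Let $Z^-$ be the negative part of $Z$, and put $\zeta_n(x)=E[Z^-(0,0;1,x)]$. Then $E[|Z(0,0;1,x)|]=q_1(x)+2\zeta_n(x)$ and $\zeta_n\le C_\beta q_1$. We claim that $\zeta_n(x)\to0$ for fixed $\beta$ and $x$.

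In case (a), $\Lambda=\int z\,\mu-(1-n^{-1})\,\d t\,\d x$, and the series converges absolutely. Integrating out the Lebesgue part by the semigroup property shows that $Z(0,0;1,x)$ equals $e^{-\beta(1-1/n)}$ times the same series with $\int z\,\mu$ in place of $\Lambda$. Hence $E[|Z(0,0;1,x)|]\le e^{2\beta/n}q_1(x)$, and the claim follows.

In case (b), the $L^2$-norms of the multiple integrals do not depend on $n$. Truncate the series and approximate its kernels by step functions. This approximates $Z(0,0;1,x)$ in $L^2$, uniformly in $n$, by a fixed polynomial in the values of $\Lambda$ on finitely many rectangles. By the central limit theorem, $Z(0,0;1,x)$ converges in law to the same series with $W$ in place of $\Lambda$. That series solves the Gaussian equation with Dirac initial data, and it is nonnegative by the comparison principle \cite[Theorem 1.1]{CKim17}. Now \eqref{eq:Z} gives the claim.

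(2) For $j\in\Z^d$ let $J_j=j+[0,1)^d$, and set
$$\omega_j=\sup_{\mathfrak m}E\Big[\Big(\int\mathfrak m(\d y)\int_{J_j}|Z(0,y;1,x)|\,\d x\Big)^p\Big],$$
where $\mathfrak m$ runs over the probability measures on $J_0$. We show that $\sum_j\omega_j\le3/4$ for suitable $\beta$ and $n$.

By Jensen's inequality, $\omega_j\le(\int_{j+[-1,1]^d}(q_1+2\zeta_n))^p$. Since $p(d+\alpha)>d$, (1) and dominated convergence provide a finite set $\mathcal J\subset\Z^d$, \emph{independent of $\beta$}, such that
\begin{equation}\label{eq:far}
\limsup_{n\to\infty}\sum_{j\notin\mathcal J}\omega_j\le\frac14.
\end{equation}

Let $\mathcal Q=(0,1]\times[-1,2]^d$ and $g=e^{-\Lambda(\mathcal Q)}$. For each $\theta\in\R$, the moments $E[g^\theta]$ are bounded in $n$. H\"older's inequality gives $E[V^p]\le C_pE[Vg]^p$ for every $V\ge0$. Therefore
$$\omega_j\le C_p\sup_{y\in J_0}\Big(\int_{\R^d}E[Z(0,y;1,x)g]\,\d x+2\int_{\R^d}E[Z^-(0,y;1,x)g]\,\d x\Big)^p.$$
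By H\"older's inequality and \eqref{eq:Z}, the second integral is at most $C\int\zeta_n^\theta(C_\beta q_1)^{1-\theta}$ for some $\theta\in(0,1)$. It tends to $0$ as $n\to\infty$.

Under the measure $g\,\d P/E[g]$, $\mu$ is Poisson with intensity $e^{-z\1_{\mathcal Q}}\nu$. Thus $\Lambda$ has mean density $-v_n\1_{\mathcal Q}$, where $v_n=\int z(1-e^{-z})\,\lambda_n(\d z)\ge1/2$. Let $(S_s)$ be the stable process with transition density $q$, started at $0$, and let $\tau>0$ be its exit time from $[-1,1]^d$. Taking expectations term by term, we find that the first integral equals
$$E[g]\,{\bf E}\Big[\exp\Big(-\beta v_n\int_0^1\1_{[-1,2]^d}(y+S_s)\,\d s\Big)\Big]\le C\,{\bf E}\big[e^{-\beta(\tau\wedge1)/2}\big].$$
The right side tends to $0$ as $\beta\to\infty$. Hence we can choose $\beta$ so that $\limsup_n\sum_{j\in\mathcal J}\omega_j\le1/4$. By \eqref{eq:far}, we can then choose $n$ so that $\sum_j\omega_j\le3/4$.

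(3) Put $\Xi_k=\sup_jE[(\int_{J_j}|X(k,x)|\,\d x)^p]$. Split the integral in \eqref{eq:flow} over the cubes $J_i$, use the subadditivity of $w\mapsto w^p$, and condition on $\cF_k$. This gives
$$\Xi_{k+1}\le\Xi_k\sum_j\omega_j\le\tfrac34\,\Xi_k.$$
In the same way, \eqref{eq:Z} and Jensen's inequality give, for $t\in[k+1,k+2]$,
$$E[|X(t,x)|^p]\le C\,\Xi_k\sum_{i\in\Z^d}(1+|x-i|)^{-p(d+\alpha)}\le C(3/4)^k.$$
So $\overline\gamma(p)<0$, which also implies $\overline\lambda(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}(iii)}]
It suffices to prove that $X\ge0$; compare \cite[Theorem 3.3]{CK19} for the Laplacian. After changing the signs of both $\sigma$ and $\Lambda$ if necessary, $\lambda$ is carried by $(0,\infty)$, and $0\le\sigma(w)\le L_\sigma w$ for $w\ge0$.

Suppose first that $k=\int z\,\lambda(\d z)<\infty$, and let $L=kL_\sigma$. Consider the equation
\begin{align*}
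X(t,x)={}&e^{-Lt}Q_tu_0(x)+\int e^{-L(t-s)}q_{t-s}(x-y)\,(LX-k\sigma(X))(s,y)\,\d s\,\d y\\
&+\int e^{-L(t-s)}q_{t-s}(x-y)\,z\,\sigma(X(s,y))\,\mu(\d s,\d y,\d z).
\end{align*}
Its Picard iterates, started from $0$, are nonnegative and converge in $L^1$. By Fubini's theorem and the semigroup property, the limit solves \eqref{eq:mild}. Gronwall's lemma in $L^1$ identifies it with our solution.

In general, remove the compensated jumps of size at most $\epsilon$. By \eqref{eq:BJ} and Gronwall's lemma, the resulting nonnegative solutions converge to $X$ in $L^\ell$ as $\epsilon\to0$.
\end{proof}

\begin{rem}\label{rem:top}\rm
The upper endpoint is known to be sharp; see \cite[Theorem 3.1]{CK19} and \cite[Remark 4.6]{SW}. Here is a proof in our setting. Let $u_0\ge0$ be nontrivial, and suppose that $a(t,x)<\infty$ for $p=p_*$. The proof of Lemma \ref{lem:convex} still applies. It gives $\int_Aq_{t-s}(x-y)^p\,\hat a(s,y)^p\,\d s\,\d y<\infty$ for $A=(t/2,t)\times\{|y-x|<1\}$. This is impossible, because $\hat a$ is bounded below on $A$ by \eqref{eq:ahat}, while $\int_Aq_{t-s}(x-y)^{p_*}\,\d s\,\d y=\infty$.
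\end{rem}

\section{Appendix}
\subsection{Auxiliary lemmas}
\begin{lem}\label{lem:mart}
\begin{enumerate}
\item[{\rm(1)}] {\rm(\cite{MR14})} For predictable $\Phi$,
\begin{equation}\label{eq:BJ}
E\Big[\Big|\int\Phi\,\d\Lambda\Big|^\ell\Big]\le C\sum_{k\in\{\ell\wedge2,\ell\}}E\Big[\Big(\int|\Phi(s,y)|^k\,\d s\,\d y\Big)^{\ell/k}\Big].
\end{equation}
The constant depends on the noise only through $\rho$ and the moments $\int|z|^k\lambda(\d z)$, and it tends to $0$ with them. If $\Phi$ vanishes up to time $u$, the same bound holds conditionally on $\cF_u$.
\item[{\rm(2)}] {\rm(\cite{MR16})} If $p\ge1$ and $M$ is a c\`adl\`ag local martingale in a Hilbert space with $M_0=0$, then $\|\sup_{s\le t}|M_s|\,\|_p\asymp\|[M]_t^{1/2}\|_p$.
\item[{\rm(3)}] {\rm(\cite{B73})} A real c\`adl\`ag martingale $M$ satisfies $rP([M]_t^{1/2}>r)\le CE[|M_t|]$ for all $r>0$.
\item[{\rm(4)}] {\rm(\cite{Le77})} Let $V\ge0$ be adapted and c\`adl\`ag, and let $A$ be predictable, c\`adl\`ag and nondecreasing with $A_0=0$. If $E[V_\tau]\le E[A_\tau]$ for all bounded stopping times $\tau$, then $E[\sup_rV_r^\theta]\le C_\theta E[A_\infty^\theta]$ for every $\theta\in(0,1)$.
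\end{enumerate}
\end{lem}

The conditional form of (1) follows by multiplying $\Phi$ by indicators of sets in $\cF_u$. Part (3) passes from discrete to continuous time because the discrete quadratic variations converge in probability.

\subsection{Heat kernel: moments and convolutions}
\begin{lem}\label{lem:conv}
Let $k\in[1,p_*)$ and $\delta_k=1-(k-1)d/\alpha\in(0,1]$.
\begin{enumerate}
\item[{\rm(1)}] $\int_{\R^d}q_t(x)^k\,\d x=Ct^{\delta_k-1}$.
\item[{\rm(2)}] For $0<s\le t$,
$$\int_0^s\int_{\R^d}q_{t-u}(x-v)^kq_u(v)^k\,\d v\,\d u\le Cs^{\delta_k}q_t(x)^k.$$
\item[{\rm(3)}] There are constants $A_j>0$ with $A_{j+1}/A_j\to0$ such that $(q^k)^{\star(j+1)}(t,x)\le A_jt^{j\delta_k}q_t(x)^k$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by scaling. One of $u$ and $t-u$ is at least $t/2$, and one of $|v|$ and $|x-v|$ is at least $|x|/2$. So \eqref{eq:q} gives $q_{t-u}(x-v)\wedge q_u(v)\le Cq_t(x)$, which is the 3P inequality of \cite{BJ07}. With (1), this yields
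$$\int_{\R^d}q_{t-u}(x-v)^kq_u(v)^k\,\d v\le Cq_t(x)^k\{(t-u)^{\delta_k-1}+u^{\delta_k-1}\}.$$
Integrating over $u\in(0,s)$ proves (2). Part (3) follows by induction, with $A_0=1$ and
$$A_{j+1}=CA_j\int_0^1\{(1-u)^{\delta_k-1}+u^{\delta_k-1}\}\,u^{j\delta_k}\,\d u.$$
The last integral tends to $0$ as $j\to\infty$.
\end{proof}

\end{document}
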